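\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\mrd}{\mathrm d}
\newcommand{\ph}{\varphi}
\newcommand{\sS}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Scaling limit of the abelian Yang--Mills Langevin dynamics\\ in three and more dimensions}
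\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Langevin dynamics of $U(1)$ lattice Yang--Mills theory on a torus of mesh $\e$ and dimension $d\ge3$. For a general class of plaquette actions, we show that the gauge-fixed field converges to the one-form stochastic heat equation once the inverse coupling $\beta$ exceeds a multiple of $\log(1/\e)$. This was known for $d=3$ and $\beta=1/\e$, where we also lower the required regularity of the initial data from $-2/3$ to the threshold $-1$. For $d\ge4$ we then remove the growth condition on $\beta$ for the equilibrium dynamics of the Wilson and Villain actions. The curvature process is within $O(1/\beta)$ of the Gaussian one, uniformly in the mesh. For the Wilson action this order is exact, and the universal limit is attained if and only if $\beta\to\infty$, however slowly.
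\\[.4em]
\noindent{\small\textit{MSC 2020 classification:} 60H15 (Primary), 81T13, 81T27, 82C20 (Secondary)}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the large-scale behaviour of the Langevin dynamics of compact $U(1)$ lattice gauge theory. The continuum abelian Yang--Mills action is quadratic, so the expected limit is a stochastic heat equation. The lattice dynamics, however, are nonlinear, their potential is not convex, and they create topological defects, called monopoles. We ask for which dimensions and couplings these features disappear in the limit.

Continuum Yang--Mills Langevin dynamics were constructed in two and three dimensions in \cite{CCHS22,CCHS24}. Two-dimensional lattice dynamics were shown to converge in \cite{Sh21,CS23}. Recently, Chevyrev, Qu and Shen \cite{CQS26} proved convergence for the three-dimensional $U(1)$ model. Their theorem is our starting point.

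Let $\Lambda=(\Z/L\Z)^d$, where $L=\e^{-1}\ge4$ is a power of $2$. A connection is an $\R/2\pi\Z$-valued $1$-form $\vartheta$ on $\Lambda$, and $\mrd\vartheta(p)$ is its sum around the plaquette $p$. Given an even $2\pi$-periodic function $h$ and $\beta>0$, the model is
\begin{equation}\label{e:mu}
\mu(d\vartheta)\propto\exp\Big(-2\beta\sum_p h(\mrd\vartheta(p))\Big)\prod_e d\vartheta(e),
\end{equation}
with $e$ and $p$ ranging over positively oriented edges and plaquettes. We use the normalization $h''(0)=1$ of \cite{CQS26}. The standard examples are as follows.
\begin{itemize}
\item \textbf{Wilson action:} $h(x)=1-\cos x$.
\item \textbf{Manton action:} $h(x)=x^2/2$ for $|x|\le\pi$.
\item \textbf{Villain action:} $e^{-2\beta h(x)}=\sum_{m\in\Z}e^{-B(x+2\pi m)^2/2}$. For large $\beta$, the condition $h''(0)=1$ determines $B=2\beta+O(1)$; see \cite[Section~1]{CQS26}.
\end{itemize}
In the DeTurck gauge, the Langevin equation is
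\begin{equation}\label{e:lattice}
\partial_s\vartheta=-\mrd^*h'(\mrd\vartheta)-\mrd\mrd^*\vartheta+\beta^{-1/2}\dot W ,
\end{equation}
where the $W(e)$ are independent Brownian motions.

Much more is known about the measure \eqref{e:mu} than about the dynamics. Gross \cite{Gr83} obtained a Gaussian limit for $d=3$ and $\beta\asymp\e^{-1}$. Driver \cite{Dr87} treated $d=4$ at fixed $\beta$ on the current sector, that is, for the observable $\mrd^*h'(\mrd\vartheta)$. The four-dimensional model has a massless phase \cite{Gu80,FS82}, see also \cite{GS21}, whereas the three-dimensional Villain model is massive at every coupling \cite{GM82}. For the closely related XY model, Newman and Wu \cite{NW18} proved a Gaussian limit when $\beta$ grows at least logarithmically, by coupling with a convex gradient model.

The canonical scaling is $\beta=\bar\beta\e^{d-4}$. In \cite{CQS26} the nonlinearity is treated as a forcing term in a H\"older space, and power counting then requires $d<4$. In the variable $\sqrt\beta\,\vartheta$, on the other hand, the drift has the form
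\[
\mrd^*\big(\text{linear}+O(\beta^{-1})\,\text{cubic}+\cdots\big)
\]
in every dimension. This suggests that the error should be of order $1/\beta$, regardless of $d$ and $\e$, provided that monopoles can be controlled. We prove this in two regimes.
\begin{itemize}
\item If $\beta\ge K\log(1/\e)$, no monopole appears on the diffusive time scale. Theorem~\ref{thm:main} extends the result of \cite{CQS26} to this regime, to all $d\ge3$, and to rougher initial data.
\item If $\beta\ll\log(1/\e)$, large plaquette angles occur throughout the lattice and there is no reduction to a convex model. Theorem~\ref{thm:eq} shows that, for $d\ge4$, the equilibrium curvature is nevertheless within $O(1/\beta)$ of the Gaussian process. This covers the critical scaling $d=4$, $\beta=\bar\beta$, for large $\bar\beta$, and it is not restricted to the current sector.
\end{itemize}

Several ingredients come from earlier work. Estimating fluctuations through the linearized dynamics is standard for gradient interfaces \cite{NS97,GOS01,AD22}, and we combine it with Meyers' perturbation argument \cite{Me63}. For the second theorem, the local filling of monopole loops and the use of complex translations go back to Fr\"ohlich and Spencer \cite{FS81,FS82}. Lemma~\ref{lem:odd} extends to general odd observables the covariance duality used by van Engelenburg and Lis \cite{vEL23}. The last step uses the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}. The main new device is a random lift of the plaquette angles whose conditional probabilities are entire functions. It makes the monopole-corrected curvature accessible both to duality and to It\^o's formula.

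\section{Main results}

\subsection{Notation}

A $k$-form on $\Lambda$ is a real function on the positively oriented $k$-cells. We call $3$-cells cubes. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the unnormalized $\ell^2$ product and norm. The coboundary operator is $\mrd$, its adjoint is $\mrd^*$, and $\Delta=-\mrd\mrd^*-\mrd^*\mrd$ is the componentwise lattice Laplacian. We set $P_s=e^{s\Delta}$.

On $\T^d_\e=\e\Lambda\subset\T^d$ we use $\mrd_\e=\e^{-1}\mrd$, $\mrd_\e^*=\e^{-1}\mrd^*$, $\Delta_\e=\e^{-2}\Delta$ and $P^\e_t=e^{t\Delta_\e}$. There the product $\langle\cdot,\cdot\rangle_\e$ and the $L^p$ norms give weight $\e^d$ to each cell. The H\"older distances are those of \cite{CQS26} and are recalled in Section~\ref{sec:spaces}.

Let $\xi=(\xi_1,\dots,\xi_d)$ be space-time white noise on $\R\times\T^d$. For an edge $e$ in direction $j$, let $\xi^\e(t,e)$ be the average of $\xi_j(t)$ over the cube of side $\e$ centred at the midpoint of $e$. We couple $W$ to $\xi$ by $\e^{1-d/2}W_{t/\e^2}=\int_0^t\xi^\e$.

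\subsection{Main theorems}

\begin{assumption}\label{ass:h}
The function $h$ may depend on $\e$. It is even, $2\pi$-periodic, of class $C^4$ on $[-\rho_0,\rho_0]$, and satisfies $h''(0)=1$ and $|h^{(4)}|\le C_h$ on this interval. The constants $\rho_0\in(0,\pi)$ and $C_h$ do not depend on $\e$.
\end{assumption}

This is weaker than the assumption of \cite[Section~2.2]{CQS26}, which is verified there for the three actions above. Let $\beta=\beta_\e\ge1$, fix $\rho\in(0,\rho_0)$, and define
\[
\sigma=\beta^{-1/2}\e^{d/2-1},\qquad
\theta^\e(t,x)=\sigma^{-1}\vartheta(\e^{-2}t,\e^{-1}x),\qquad
\tau_\e=\inf\{t\ge0:\sigma\|\theta^\e(t)\|_{L^\infty}\ge\rho/4\}.
\]
Here $\vartheta$ is the real-valued solution of \eqref{e:lattice}, which is defined up to the exit time. For $d=3$ and $\beta=\e^{-1}$ we have $\sigma=\e$, and $\theta^\e,\tau_\e$ are exactly as in \cite{CQS26}. Let $\theta$ and $\Psi^\e$ solve
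\[
\partial_t\theta=\Delta\theta+\xi\ \text{ on }\T^d,
\qquad
\partial_t\Psi^\e=\Delta_\e\Psi^\e+\xi^\e,\quad\Psi^\e(0)=\theta^\e(0).
\]

\begin{theorem}\label{thm:main}
Let $d\ge3$ and suppose Assumption~\ref{ass:h}. Fix $T,M,\nu>0$, $\eta\in(-1,0)$ and $0<\kappa<\nu\wedge\frac12$, and set
\[
\alpha=1-\tfrac d2-\kappa,\qquad\gamma=\big(\eta+\tfrac d2-1\big)\wedge0 .
\]
There is $K<\infty$ for which the following holds. Suppose that, for small $\e$,
\begin{equation}\label{e:cond}
\beta_\e\ge K\log(1/\e),\qquad\sigma\e^\eta\le\e^\nu .
\end{equation}
Suppose that the possibly random initial data satisfy $\|\theta^\e(0)\|_{\CC^\eta_\e}+\|\theta(0)\|_{\CC^\eta}\le M$ almost surely, and that $\|\theta^\e(0);\theta(0)\|_{\CC^\eta_\e}\to0$ in probability. Then, for every $\delta>0$,
\[
\lim_{\e\to0}\PP\big(\tau_\e>T,\ \|\theta^\e;\theta\|_{\CC^{\alpha,T}_{\gamma,\e}}\le\delta\big)=1 .
\]
Moreover, for small $\e$ there are events $\Omega_\e\subset\{\tau_\e>T\}$ with $\PP(\Omega_\e^c)\le C\e$ and
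\begin{equation}\label{e:rate}
\E\big[\one_{\Omega_\e}\|\theta^\e-\Psi^\e\|_{\CC^{\alpha,T}_{\gamma,\e}}\big]\le C\big(\beta_\e^{-1}+\e^{2\nu-\kappa}\big).
\end{equation}
\end{theorem}

The second condition in \eqref{e:cond} says that the initial angles are small. It holds automatically, with $\nu=d/2-1+\eta$, when $d\ge4$. For $d=3$ and $\beta=\e^{-1}$ it holds with $\nu=1+\eta$. The main theorem of \cite{CQS26} is this last case, restricted to $\eta>-\frac23+\frac53\kappa$.

\begin{remark}\label{rem:sharp}
Neither the logarithm nor the exponent $-1$ can be improved in this statement.

(i) If $\tau_\e>\e^2$, then $\vartheta$ and the drift in \eqref{e:lattice} are bounded for $s\le1$, so $|W_1(e)|\le C\sqrt\beta$ for every edge. This has probability at most $(1-e^{-C'\beta})^{L^d}$. Hence $\PP(\tau_\e\le\e^2)\to1$ if $\beta_\e\le k\log(1/\e)$ with $C'k<d$.

(ii) Let $d=3$, $\beta=\e^{-1}$ and $\eta<-1$. The initial condition with components $\e^{-1}\rho(-1)^{x_1/\e}$ has $\CC^\eta_\e$ norm $O(\e^{-1-\eta})\to0$ by \eqref{e:heatnorm}, but $\tau_\e=0$.
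\end{remark}

Below the logarithmic threshold we must therefore give up the exit time and use a gauge-invariant observable. As in \cite{Gr83,Dr87}, we take the curvature $h'(\mrd\vartheta)$. The DeTurck term acts by gauge transformations and does not affect it. We drop this term and let $(\vartheta_s)_{s\in\R}$ be the stationary solution with marginal \eqref{e:mu}. Its Gaussian counterpart, driven by the same noise, is
\[
\Phi_s=\int_{-\infty}^sP_{s-r}\,\mrd\dot W_r\,dr .
\]

\begin{theorem}\label{thm:eq}
Let $d\ge4$ and let $h$ be the Wilson or the Villain action. There are $\beta_0,C$, depending only on $d$, such that for all $\beta\ge\beta_0$, all $L$, all $s\in\R$ and all $2$-forms $G$ on $\Lambda$,
\begin{equation}\label{e:eq}
\Big(\E\big\langle\sqrt\beta\,h'(\mrd\vartheta_s)-\Phi_s,\,G\big\rangle^2\Big)^{1/2}\le\frac C\beta\,|G| .
\end{equation}
For the Wilson action, every $\beta>0$ and every exact $G$, the left-hand side is at least $c(1+\beta)^{-1}|G|$, where $c=c(d)>0$.
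\end{theorem}

Put $\cF^\e(t,x)=\e^{-d/2}\sqrt\beta\,h'(\mrd\vartheta)(\e^{-2}t,\e^{-1}x)$, whose linearization is $\mrd_\e\theta^\e$. Let $\cF$ be the stationary solution of $\partial_t\cF=\Delta\cF+\mrd\xi$ on $\T^d$ with zero spatial mean. This is the equilibrium curvature of the stochastic heat equation.

\begin{corollary}\label{cor:eq}
In the setting of Theorem~\ref{thm:eq}, if $\beta_\e\to\infty$, then for every $t$ and every smooth $2$-form $G$ on $\T^d$,
\[
\E\big|\langle\cF^\e(t),G\rangle_\e-\langle\cF(t),G\rangle\big|^2\to0 .
\]
For the Wilson action, if $\beta_\e\not\to\infty$, then convergence fails, even in law, for every nonzero exact $G$.
\end{corollary}

\begin{remark}
For $d=4$ and fixed large $\beta$, Theorem~\ref{thm:eq} shows that the dynamics stay within $C/\beta$ of the stochastic heat equation as $\e\to0$. For the Wilson action they do not converge to it. One expects a time-averaged limit with renormalized coefficients; we do not prove this. We also have no version of Theorem~\ref{thm:eq} for general actions or for deterministic initial data. In view of \cite{GM82}, the theorem is not expected to hold for $d=3$.
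\end{remark}

Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:solution}. Theorem~\ref{thm:eq} and Corollary~\ref{cor:eq} are proved in Section~\ref{sec:eq}, which is independent of Sections~\ref{sec:derivation}--\ref{sec:solution}.

\section{Derivation of the discrete SPDE}\label{sec:derivation}

Like \cite{CQS26}, we first modify the action away from the origin. Let $r\in(0,\rho]$, to be fixed in Section~\ref{sec:det}. Let $\hat h$ agree with $h$ on $[-r,r]$, with $\hat h''$ constant on each of the two remaining half-lines and continuous on $\R$. Set
\[
N(z)=z-(\sigma\e)^{-1}\hat h'(\sigma\e z).
\]
Then $N$ is odd and $C^1$. Since $h''(0)=1$ and $h'''(0)=0$,
\begin{equation}\label{e:N}
|N'(z)|=|1-\hat h''(\sigma\e z)|\le C_h\min\{r^2,(\sigma\e z)^2\}.
\end{equation}
Let $\hat\theta$ solve
\begin{equation}\label{e:spde}
\partial_t\hat\theta=\Delta_\e\hat\theta+\mrd_\e^*N(\mrd_\e\hat\theta)+\xi^\e,\qquad\hat\theta(0)=\theta^\e(0).
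\end{equation}
This equation has Lipschitz drift and additive noise, so it has a unique global pathwise solution.

\begin{lemma}\label{lem:agree}
If $\sigma\|\hat\theta\|_{L^\infty([0,T]\times\T^d_\e)}<r/4$, then $\tau_\e>T$ and $\theta^\e=\hat\theta$ on $[0,T]$.
\end{lemma}

\begin{proof}
We have $\mrd\vartheta=\sigma\e\,\mrd_\e\theta^\e$. The rescaled form of \eqref{e:lattice} is therefore \eqref{e:spde} with $h$ in place of $\hat h$. The hypothesis gives $|\sigma\e\,\mrd_\e\hat\theta|<r$, so $\hat\theta$ solves both equations, and the claim follows by uniqueness.
\end{proof}

\section{Discrete function spaces}\label{sec:spaces}

In this section and the next, implicit constants may depend on the parameters of Theorem~\ref{thm:main}, but not on $\e$ or $\beta$. For $\alpha<0$, let $k$ be the least integer larger than $-\alpha$, and define componentwise
\[
\|f^\e;f\|_{\CC^\alpha_\e}=\sup_{\psi}\sup_{x\in\T^d_\e}\sup_{\lambda\in[\e,1]}\lambda^{-\alpha}\big|\langle f^\e,\psi_x^\lambda\rangle_\e-\langle f,\psi^\lambda_x\rangle\big| .
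\]
Here $\psi^\lambda_x=\lambda^{-d}\psi((\cdot-x)/\lambda)$, and $\psi$ ranges over functions supported in the ball of radius $1/4$ with $\|\psi\|_{C^k}\le1$. We also set
\[
\|f^\e;f\|_{\CC^{\alpha,T}_{\gamma,\e}}=\sup_{0<t\le T}(t^{1/2}\wedge1)^{-\gamma}\|f^\e(t);f(t)\|_{\CC^\alpha_\e}.
\]
The norms of $f^\e$ are obtained by taking $f=0$.

We use the standard lattice heat kernel bounds (see \cite{HM18}). If $D^j$ is any product of $j$ difference quotients and $1\le p\le q\le\infty$, then for bounded $t$,
\begin{equation}\label{e:heat}
\|D^jP^\e_tf\|_{L^q}\lesssim(t+\e^2)^{-\frac j2-\frac d2(\frac1p-\frac1q)}\|f\|_{L^p}.
\end{equation}
We also use the heat characterization of negative H\"older norms,
\begin{equation}\label{e:heatnorm}
\|f\|_{\CC^\alpha_\e}\asymp\sup_{\lambda\in[\e,1]}\lambda^{-\alpha}\|P^\e_{\lambda^2}f\|_{L^\infty}.
\end{equation}
The bound $\gtrsim$ is the discrete Schauder estimate. For the converse, suppose that the right-hand side is at most $1$. Since $P^\e_{\e^2}$ has a uniformly bounded inverse on $L^\infty$, we get $\|D^jP^\e_sf\|_{L^\infty}\lesssim(s+\e^2)^{(\alpha-j)/2}$ for $s\le1$. Taylor's formula gives
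\[
f=\sum_{j<k}\frac{(-\lambda^2\Delta_\e)^j}{j!}P^\e_{\lambda^2}f+\int_0^{\lambda^2}\frac{s^{k-1}}{(k-1)!}(-\Delta_\e)^kP^\e_sf\,ds .
\]
Test against $\psi^\lambda_x$ and, in the integral, move $k$ differences onto $\psi^\lambda_x$. The result is $O(\lambda^\alpha+\lambda^{-k}\int_0^{\lambda^2}s^{(\alpha+k)/2-1}ds)=O(\lambda^\alpha)$. The same statements hold in the continuum, with $\e=0$.

\section{Solution theory}\label{sec:solution}

Let $\theta^\circ$ and $\Psi^\circ$ solve \eqref{e:spde} and the linear lattice equation, both with zero initial data. We define $v$ and $y$ by
\[
v=\theta^\circ-\Psi^\circ,\qquad y=\hat\theta-\theta^\circ-P^\e_\cdot\theta^\e(0),
\qquad\text{so that}\quad\hat\theta-\Psi^\e=v+y .
\]
The term $v$ is centred and will be bounded through its Malliavin derivative. The term $y$ will be bounded pathwise. Below, $\|\cdot\|_p$ is the norm of $L^p([0,T]\times\T^d_\e)$.

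\subsection{Deterministic estimates}\label{sec:det}

For a time-dependent $2$-form $g$, let $\cK g(t)=\int_0^tP^\e_{t-s}\mrd_\e^*g(s)\,ds$. Define $p_*\in(1,2)$ by $\frac1{p_*}=\frac12+\frac1{d+2}$.

\begin{lemma}\label{lem:maxreg}
For $1<p<\infty$ and $0\le a<1-1/p$, uniformly in $\e$,
\[
\|t^a\mrd_\e\cK g\|_p\le C_{p,a}\|t^ag\|_p,\qquad\|\cK g\|_2\lesssim\|g\|_{p_*}.
\]
\end{lemma}

\begin{proof}
By \cite{La87}, for the generator $A$ of a symmetric Markov semigroup, the map $g\mapsto A\int_0^te^{(t-s)A}g(s)\,ds$ is bounded on space-time $L^p$. Applying this on the disjoint union of all the tori gives a bound uniform in $\e$. The operator $\mrd_\e\mrd_\e^*\Delta_\e^{-1}$ is a matrix of products of discrete Riesz transforms. These are bounded on $L^p$ uniformly in $\e$, by \cite{LP04} for $p\ge2$ and by duality for $p<2$. This proves the first estimate for $a=0$.

For $a>0$ we argue as in \cite{PS04}. By \eqref{e:heat},
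\[
\|t^a\mrd_\e\cK g(t)-\mrd_\e\cK(s^ag)(t)\|_{L^p}\lesssim\int_0^t\frac{(t/s)^a-1}{t-s}\,\|s^ag(s)\|_{L^p}\,ds .
\]
This kernel is homogeneous of degree $-1$. It is bounded on $L^p(\R_+)$ because $\int_0^1(s^{-a}-1)(1-s)^{-1}s^{-1/p}ds<\infty$.

Finally, \eqref{e:heat} gives $\|P^\e_t\mrd_\e^*\|_{L^{p_*}\to L^2}\lesssim t^{-1+1/(d+2)}$. The second estimate is then the Hardy--Littlewood--Sobolev inequality in time.
\end{proof}

Fix $a=(1-\eta)/2$ and $q<\infty$ with $(d+2)/q\le\min\{\kappa/2,1+\eta\}$, so that $a<1-1/q$. Choose $r$ so that
\[
C_hr^2\le\delta_*:=\big(2\max\{1,C_{p_*,0},C_{q,a}\}\big)^{-1}.
\]

\begin{lemma}\label{lem:absorb}
Let $|b|\le\delta_*$, and let $u,U$ be bounded with $u=U+\cK(b\,\mrd_\e u)$. Then
\[
\|u-U\|_2\lesssim\|b\,\mrd_\e U\|_{p_*},\qquad\|t^ab\,\mrd_\e u\|_q\le2\|t^ab\,\mrd_\e U\|_q .
\]
\end{lemma}

\begin{proof}
The form $g=b\,\mrd_\e u$ satisfies $g=b\,\mrd_\e U+b\,\mrd_\e\cK g$. In both $\|\cdot\|_{p_*}$ and $\|t^a\cdot\|_q$, the norm of the last term is at most half that of $g$. Absorb it and use $u-U=\cK g$.
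\end{proof}

\subsection{Stochastic estimates}

\begin{lemma}\label{lem:moments}
Let $m\ge4$, $\lambda\in[0,1]$ and $\bar\lambda=\lambda\vee\e$. Let $e$ be an edge and $I\subset[0,T]$ an interval of length at most $\bar\lambda^2$. Write $[Z]=\|\sup_{t\in I}|P^\e_{\lambda^2}Z(t,e)|\|_{L^m(\PP)}$. Then, uniformly in these parameters,
\[
[\theta^\circ]+[\Psi^\circ]\lesssim\sqrt m\,\bar\lambda^{1-d/2},\qquad[v]\lesssim m^{3/2}\beta^{-1}\bar\lambda^{1-d/2}.
\]
\end{lemma}

\begin{proof}
Let $f=P^\e_{\lambda^2}\delta_e$, where $\delta_e$ has unit mass, and let $U_t(s)=\one_{s<t}P^\e_{t-s}f$. We treat two cases together. In the first, $X(Z)=\langle Z(t),f\rangle_\e$, $U=U_t$ and $\varpi=1$. In the second, $X(Z)=\langle Z(t)-Z(t'),f\rangle_\e$ with $t,t'\in I$, $U=U_t-U_{t'}$ and $\varpi=|t-t'|^{1/2}/\bar\lambda$. By \eqref{e:heat},
\[
\|P^\e_sf\|_{L^2}\lesssim(s+\bar\lambda^2)^{-\frac{d-2}4-\frac12},\qquad
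\|\mrd_\e P^\e_sf\|_{L^{p_*}}\lesssim(s+\bar\lambda^2)^{-\frac{d-2}4-\frac1{p_*}},
\]
and an $s$-derivative costs one more factor $(s+\bar\lambda^2)^{-1}$. Since $d\ge3$ and $p_*<2$, integration in $s$ gives
\begin{equation}\label{e:U}
\|U\|_2+\|\mrd_\e U\|_{p_*}\lesssim\varpi\bar\lambda^{1-d/2}.
\end{equation}

The Malliavin derivative of $X(\Psi^\circ)$ with respect to $\xi^\e$ is $U$. That of $X(\theta^\circ)$ is the solution $u$ of the adjoint linearized equation
\[
u(s)=U(s)+\int_s^TP^\e_{s'-s}\mrd_\e^*(b\,\mrd_\e u)(s')\,ds',\qquad b=N'(\mrd_\e\theta^\circ).
\]
After reversing time, Lemma~\ref{lem:absorb} gives $\|u-U\|_2\lesssim\|b\,\mrd_\e U\|_{p_*}$.

Since $N$ is odd, $\theta^\circ$ is an odd function of the noise, so all these variables are centred. We apply the Gaussian Poincar\'e inequality \cite{Pi86}: if $X$ is centred and has Malliavin derivative $DX$, then $\|X\|_{L^m(\PP)}\le C\sqrt m\,\|\,\|DX\|_2\|_{L^m(\PP)}$. Using only $|b|\le1$, we obtain
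\[
\|X(\theta^\circ)\|_{L^m(\PP)}+\|X(\Psi^\circ)\|_{L^m(\PP)}\lesssim\sqrt m\,\varpi\bar\lambda^{1-d/2}.
\]
For $\lambda=0$ this says that $\|\sigma\theta^\circ(t,e)\|_{L^m(\PP)}\lesssim\sqrt{m/\beta}$. By \eqref{e:N}, at every point of space-time,
\begin{equation}\label{e:b}
\|b\|_{L^m(\PP)}\lesssim\|(\sigma\e\,\mrd_\e\theta^\circ)^2\|_{L^m(\PP)}\lesssim m/\beta .
\end{equation}
The derivative of $X(v)$ is $u-U$, and $U$ is deterministic. Minkowski's inequality, \eqref{e:U} and \eqref{e:b} therefore give $\|X(v)\|_{L^m(\PP)}\lesssim m^{3/2}\beta^{-1}\varpi\bar\lambda^{1-d/2}$. Dyadic chaining over $I$ concludes the proof. Its constant $\sum_j2^{j/m-j/2}$ is bounded for $m\ge4$.
\end{proof}

\begin{corollary}\label{cor:stoch}
We have
\[
\E\sup_{t\le T}\|v(t)\|_{\CC^\alpha_\e}\lesssim\beta^{-1},\qquad
\E\sup_{t\le T}\|\Psi^\circ(t)\|_{\CC^{\alpha+\kappa/2}_\e}\lesssim1,\qquad
\PP\big(\sigma\|\theta^\circ\|_\infty\ge r/8\big)\lesssim\e^{-d-2}e^{-c\beta}.
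\]
\end{corollary}

\begin{proof}
By \eqref{e:heat}, $\|P^\e_{\lambda^2}v\|_{L^\infty}\lesssim\lambda^{-d/m}\|P^\e_{\lambda^2/2}v\|_{L^m}$. Covering $[0,T]$ by $O(\lambda^{-2})$ intervals, we get from Lemma~\ref{lem:moments}
\[
\E\sup_{t\le T}\|P^\e_{\lambda^2}v(t)\|_{L^\infty}\lesssim_m\beta^{-1}\lambda^{1-d/2-(d+2)/m},\qquad\lambda\in[\e,1].
\]
Take $m>2(d+2)/\kappa$, sum over dyadic $\lambda$, and use \eqref{e:heatnorm}. The bound for $\Psi^\circ$ is proved in the same way. For $\lambda=0$, the lemma gives a sub-Gaussian tail for $\sup_I\sigma|\theta^\circ(\cdot,e)|$ at scale $\beta^{-1/2}$. A union bound over $O(\e^{-d-2})$ pairs $(I,e)$ gives the last claim.
\end{proof}

\subsection{A priori bound on the remainder}

\begin{proposition}\label{prop:y}
Under the hypotheses of Theorem~\ref{thm:main}, almost surely $\sigma\|\hat\theta-\theta^\circ\|_\infty\lesssim\e^{\nu-\kappa/2}$. Moreover,
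\[
\E\|y\|_{\CC^{\alpha,T}_{\gamma,\e}}\lesssim\beta^{-1}+\e^{2\nu-\kappa}.
\]
\end{proposition}

\begin{proof}
Let $u=\hat\theta-\theta^\circ$ and $U=P^\e_\cdot\theta^\e(0)$. Then
\[
y=u-U=\cK(b\,\mrd_\e u),\qquad b=\int_0^1N'(\mrd_\e\theta^\circ+z\,\mrd_\e u)\,dz .
\]
By \eqref{e:heat} and \eqref{e:heatnorm}, $\|U\|_\infty\lesssim\e^\eta$ and $\|\mrd_\e U(t)\|_{L^\infty}\lesssim t^{-a}$. Lemma~\ref{lem:absorb} thus gives $\|t^ab\,\mrd_\e u\|_q\lesssim\|b\|_q$. For $\zeta,\lambda\in[0,1]$, \eqref{e:heat} and H\"older's inequality in time yield
\begin{equation}\label{e:y}
\begin{aligned}
\|P^\e_{\lambda^2}y(t)\|_{L^\infty}
&\lesssim(\lambda\vee\e)^{-\zeta}\int_0^t(t-s)^{-(1-\zeta+d/q)/2}\|b\,\mrd_\e u(s)\|_{L^q}\,ds\\
&\lesssim\|b\|_q\,(\lambda\vee\e)^{-\zeta}\,t^{(\eta+\zeta-(d+2)/q)/2}.
\end{aligned}
\end{equation}
The integral in H\"older's inequality converges because $q>d+2$ and $a<1-1/q$.

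First take $\lambda=0$ and $\zeta=-\eta+(d+2)/q$. Since $|b|\le1$, we get $\|u\|_\infty\lesssim\e^{\eta-\kappa/2}$. With \eqref{e:cond}, this is the first claim. It implies $|\sigma\e\,\mrd_\e u|\lesssim\e^{\nu-\kappa/2}$, so \eqref{e:N} and \eqref{e:b} give
\[
\E\|b\|_q\lesssim\beta^{-1}+\e^{2\nu-\kappa}.
\]
Next take $\zeta=\min\{1,-\alpha\}$. For $d=3$, the power of $t$ in \eqref{e:y} is at least $(\eta+\frac12)/2\ge\gamma/2$. For $d\ge4$ it is nonnegative, and $\gamma=0$. In both cases \eqref{e:heatnorm} gives $\|y\|_{\CC^{\alpha,T}_{\gamma,\e}}\lesssim\|b\|_q$.
\end{proof}

\subsection{Convergence of the linear equation}

\begin{lemma}\label{lem:linear}
Under the hypotheses of Theorem~\ref{thm:main}, $\|\Psi^\e;\theta\|_{\CC^{\alpha,T}_{\gamma,\e}}\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{e:heatnorm} and the choice of $\gamma$, the term $P^\e_\cdot\theta^\e(0)$ is bounded in $\CC^{1-d/2,T}_{\gamma,\e}$. With Corollary~\ref{cor:stoch}, this shows that $\Psi^\e$ is bounded in probability in $\CC^{\alpha+\kappa/2,T}_{\gamma,\e}$. The same computation applies to $\theta$.

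Again by \eqref{e:heatnorm}, $\|f-P^\e_sf\|_{\CC^\alpha_\e}\lesssim s^{\kappa/4}\|f\|_{\CC^{\alpha+\kappa/2}_\e}$. We may therefore replace $\Psi^\e$ and $\theta$ by their heat regularizations at a fixed small time $s$. The Fourier coefficients of these decay rapidly, uniformly in $\e$, so it suffices to treat finitely many modes.

Each mode is an Ornstein--Uhlenbeck process. Its rate, initial value and driving Brownian motion converge, so it converges in probability uniformly on $[0,T]$. Finally, the $\CC^\alpha_\e$ distance between a trigonometric polynomial and its restriction to the lattice is a Riemann sum error of order $\e^{|\alpha|\wedge1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega_\e=\{\sigma\|\theta^\circ\|_\infty<r/8\}$. By Corollary~\ref{cor:stoch}, $\PP(\Omega_\e^c)\lesssim\e$ if $K$ is large enough. For small $\e$, Proposition~\ref{prop:y} gives $\sigma\|\hat\theta\|_\infty<r/4$ on $\Omega_\e$. By Lemma~\ref{lem:agree}, on this event $\tau_\e>T$ and $\theta^\e-\Psi^\e=v+y$. Corollary~\ref{cor:stoch} and Proposition~\ref{prop:y} now give \eqref{e:rate}, and Lemma~\ref{lem:linear} gives the convergence.
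\end{proof}

\section{The equilibrium dynamics}\label{sec:eq}

From now on $d\ge4$, constants depend only on $d$, and $\beta$ is large unless stated otherwise. We write $\ph=\mrd\vartheta$ for the plaquette angles and $\|\cdot\|$ for the $L^2$ norm of a random variable.

We shall construct a closed real $2$-form $\tilde F$ with two properties. It is close to $h'(\ph)$ against every test form (Proposition~\ref{prop:close}), and it responds to a change of $\vartheta$ almost as $\mrd\vartheta$ does (Proposition~\ref{prop:grad}). The second property gives an approximate evolution equation for $\tilde F$, and the first makes that equation linear.

\subsection{Duality}

Let $w$ be the plaquette weight. For the Wilson action, $w(x)=e^{B\cos x}$ with $B=2\beta$. For the Villain action, $w(x)=\sum_me^{-B(x+2\pi m)^2/2}$. In both cases,
\[
\hat w(n)=\int_{-\pi}^\pi w(x)e^{inx}\frac{dx}{2\pi}>0,\qquad(\log w)''\ge-B,\qquad|w(x+iy)|\le w(x)e^{B(\cosh y-1)}.
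\]
Let $\E^*$ denote expectation for the measure on integer $2$-forms $n$ with $\mrd^*n=0$ and weights $\prod_p\hat w(n_p)$. Let $A$ be a set of plaquettes and $O$ a smooth function on $(\R/2\pi\Z)^A$. Define
\[
\hat O(n)=\int O(x)\prod_{p\in A}\frac{w(x_p)e^{in_px_p}}{\hat w(n_p)}\frac{dx_p}{2\pi}.
\]
If $O_1,O_2$ depend on disjoint sets of plaquettes, then expanding in Fourier series and integrating out $\vartheta$ gives
\begin{equation}\label{e:dual}
\E[O_1(\ph)O_2(\ph)]=\E^*[\hat O_1\hat O_2].
\end{equation}

Similarly, $Z(G)=\int\prod_pw(\ph_p-G_p)\,d\vartheta$ satisfies $Z(G)/Z(0)=\E^*e^{i\langle n,G\rangle}$. For imaginary $G$ this gives $\E^*e^{\langle n,t\rangle}\le\exp(B\sum_p(\cosh t_p-1))$. Summing over the choices $t_p=\pm B^{-1/2}$ on $A$, we get
\begin{equation}\label{e:nmom}
\E^*\exp\Big(B^{-1/2}\sum_{p\in A}|n_p|\Big)\le C^{|A|}.
\end{equation}
For real $G$ it gives $Z(G)\le Z(0)$. We use this once with $(\log w)''\ge-B$, and once by expanding to second order at $G=0$:
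\begin{equation}\label{e:subG}
\E e^{2\beta\langle h'(\ph),G\rangle}\le e^{B|G|^2/2},\qquad
\beta\,\E\langle h'(\ph),G\rangle^2\le\frac12\sum_pG_p^2\,\E h''(\ph_p).
\end{equation}
For the Wilson action these two bounds hold for every $\beta>0$.

\begin{lemma}\label{lem:contour}
Let $O$ be entire on $\mathbb C^A$ and $2\pi$-periodic in each variable. Suppose that, whenever all $|\Re z_p|\le\pi$,
\[
|O(z)|\le e^{R\sum_p|\Im z_p|}\,\mathcal P\big((|z_p|)_{p\in A}\big),
\]
where $\mathcal P$ is a polynomial with nonnegative coefficients and degree at most $k$ in each variable. Then, for $B\ge B_0(R,k)$,
\[
\|O(\ph)\|+\|\hat O\|\le C(R,k)^{|A|}\,\mathcal P(B^{-1/2},\dots,B^{-1/2}).
\]
\end{lemma}

\begin{proof}
We claim that there are $y_p$ with $|y_p|\le|n_p|/B$, and independent variables $\zeta_p\in[-\pi,\pi]$ with $j$-th absolute moments $O_j(B^{-j/2})$, such that
\begin{equation}\label{e:shift}
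|\hat O(n)|\le2^{|A|}\,\E_\zeta|O(\zeta+iy)| .
\end{equation}
For the Villain action, completing the square gives $\hat O(n)=\E_\zeta O(\zeta+in/B)$, with centred Gaussian $\zeta_p$ of variance $1/B$. We reduce these modulo $2\pi$.

For the Wilson action, move each contour to height $y$, where $B\sinh y=n$. Put $V=B\cosh y\ge\max\{B,|n|\}$. Then
\[
w(x+iy)e^{in(x+iy)}=e^{-ny}e^{V\cos x}e^{in(x-\sin x)}.
\]
Under the probability density proportional to $e^{V\cos x}$, the last factor has mean $1+O(|n|V^{-3/2})=1+O(B^{-1/2})$. This proves \eqref{e:shift}, with $\zeta_p$ having that density.

For a monomial $\prod_p|z_p|^{k_p}$ of $\mathcal P$, the contribution to the right-hand side of \eqref{e:shift} is at most
\[
\prod_pC(B^{-1/2}+|y_p|)^{k_p}e^{R|y_p|}\le\prod_pCB^{-k_p/2}e^{|n_p|/(2\sqrt B)}.
\]
The bound on $\|\hat O\|$ follows from \eqref{e:nmom}. For $\|O\|$, use $|x|\le\pi|\sin(x/2)|$ on $[-\pi,\pi]$. Then apply \eqref{e:dual}, with $O_2=1$, and the bound just proved to $O_1=\prod_p\sin^{2k_p}(z_p/2)$.
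\end{proof}

\subsection{A random lift of the plaquette angles}

Fix $J=4d$.

\begin{lemma}\label{lem:chi}
There is an even entire function $\chi$ with the following properties. It is nonnegative on $\R$, bounded below by a positive constant on $[-\pi,\pi]$, and $\sum_{m\in\Z}\chi(z+2\pi m)=1$. For some $R$,
\begin{equation}\label{e:chi}
|\chi(z)|\lesssim\frac{e^{R|\Im z|}}{(1+|\Re z|)^{2J}},\qquad
|\chi(z+2\pi j)|\lesssim\frac{|z|^{2J}e^{R|\Im z|}}{|j|^{2J}}\quad(j\in\Z\setminus\{0\},\ |\Re z|\le6\pi).
\end{equation}
In particular, $\chi(2\pi j)=\one_{j=0}$ for $j\in\Z$.
\end{lemma}

\begin{proof}
Let $\chi_0(z)=(\sin(z/2)/(z/2))^{2J}$ and $\Pi(z)=\sum_m\chi_0(z+2\pi m)$. The function $\Pi$ is entire, periodic and of exponential type, hence a trigonometric polynomial. It is even and $\Pi(0)=1$. Also $0\le\Pi\le1$ on $\R$, since the same sum with $J=1$ equals $1$.

Let $\chi_1=(\one_{[-\pi,\pi]}*\chi_0)/\int\chi_0$, whose $2\pi$-translates sum to $1$, and set
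\[
\chi=\chi_0\sum_{i<J}(1-\Pi)^i+(1-\Pi)^J\chi_1 .
\]
The translates of $\chi$ sum to $1$, and $\chi\ge\chi_0$ on $\R$. The first bound in \eqref{e:chi} is inherited from $\chi_0$. Both terms of $\chi$ vanish to order $2J$ at $2\pi j$ for $j\ne0$. The second bound follows from this and the first, by the Schwarz lemma.
\end{proof}

Given $\vartheta$, choose independent real numbers $F_p\in\ph_p+2\pi\Z$, where the value $x$ has probability $\chi(x)$. Thus $F=\ph+2\pi m$ for a random integer $2$-form $m$, once a real representative of $\vartheta$ is chosen.

\begin{lemma}\label{lem:odd}
Let $(O_i)$ be finitely many real square-integrable variables, with $O_i$ a function of $(F_p)_{p\in A_i}$. Suppose that $\E[O_i\mid\vartheta]=O_i^\sharp(\ph)$, where $O_i^\sharp$ is a smooth real odd function on $(\R/2\pi\Z)^{A_i}$. Then, with $a_i=\|O_i\|+\|\widehat{O_i^\sharp}\|$,
\[
\E\Big(\sum_iO_i\Big)^2\le\sum_{i,j:\,A_i\cap A_j\ne\emptyset}a_ia_j .
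\]
\end{lemma}

\begin{proof}
Write $T_i=\widehat{O_i^\sharp}$. If $A_i\cap A_j=\emptyset$, then conditional independence and \eqref{e:dual} give $\E[O_iO_j]=\E^*[T_iT_j]$. Hence
\[
\E\Big(\sum_iO_i\Big)^2=\E^*\Big(\sum_iT_i\Big)^2+\sum_{A_i\cap A_j\ne\emptyset}\big(\E[O_iO_j]-\E^*[T_iT_j]\big).
\]
Since $O_i^\sharp$ is real and odd and $w$ is even, $T_i$ is purely imaginary. The first term on the right is therefore nonpositive. Apply the Cauchy--Schwarz inequality to the others.
\end{proof}

\subsection{Removing the monopoles}

We need the following form of the lattice Poincar\'e lemma; compare \cite{FS82}.

\begin{lemma}\label{lem:poincare}
Let $Q\subset\Z^d$ be a box and $1\le k<d$. There is a linear map $H$ from $k$-forms to $(k-1)$-forms, both supported on the interior cells of $Q$, with the following properties. It preserves integrality, $\|H\omega\|_{\ell^\infty}\le d\|\omega\|_{\ell^1}$, and $\mrd H\omega=\omega$ whenever $\mrd\omega=0$.
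\end{lemma}

\begin{proof}
On an interval, let $\pi_1$ move the total mass of a $1$-form to the last edge, and let it vanish on $0$-forms. Let $H_1$ take partial sums of a $1$-form at the interior vertices. Then $\mrd H_1+H_1\mrd=1-\pi_1$. On the product of $d$ intervals, take $H=\sum_i\pi_1^{\otimes(i-1)}\otimes H_1\otimes1^{\otimes(d-i)}$, with the usual signs. Then $\mrd H+H\mrd=1-\pi_1^{\otimes d}$, and $\pi_1^{\otimes d}$ vanishes in degrees below $d$.
\end{proof}

The monopole current is the exact integer $3$-form $q=\mrd F/2\pi=\mrd m$. Call two cubes adjacent if their base points are at $\ell^\infty$ distance at most $1$. The connected components of the support of $q$ are its \emph{clusters}. The $3$-faces of any $4$-cell are pairwise adjacent, so the restriction $q|_X$ to a cluster $X$ is closed.

Let $X$ be a connected set of cubes and $k$ a closed integer $3$-form with support $X$. We define a $2$-form $\sS(k)$ as follows.
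\begin{itemize}
\item If $2(|X|+2)<L$, call $X$ \emph{small}. Let $Q_X$ be the box of radius $|X|+2$ around the base point of a fixed cube of $X$, and let $\sS(k)=Hk$. This is where $d\ge4$ is used.
\item Otherwise call $X$ \emph{large}. Let $Q_X=\Lambda$ and $\sS(k)=\mrd^*(-\Delta)^{-1}k$, the inverse being zero on constant forms.
\end{itemize}
In both cases $\sS$ is odd, $\sS(k)$ is supported in $Q_X$, and
\begin{equation}\label{e:S}
\|\sS(k)\|_{\ell^1}\lesssim|X|^{d+1}\|k\|_{\ell^1}\le C^{|X|}\prod_{c\in X}|k(c)| .
\end{equation}
For large $X$ we have used $L\lesssim|X|$. Define
\[
\tilde F=F-2\pi\sum_{X\text{ cluster}}\sS(q|_X).
\]
The restriction of $q$ to each small cluster is exact, and hence so is its restriction to the union of the large clusters. It follows that $\sum_X\mrd\sS(q|_X)=q$, and so $\mrd\tilde F=0$.

Let $\bar X$ consist of $X$ and the cubes adjacent to it, and let $A_X$ be the set of their plaquettes. There is $D=D(d)$ such that every $X$ contains a subset $X'$ of $\lceil|X|/D\rceil$ cubes, no two of which share a plaquette. Put
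\[
\mathfrak w(X)=B^{-\frac J2\lceil|X|/D\rceil}.
\]
At most $C^j$ connected sets of size $j$ contain a given cube $c$. So for each fixed $C_1$ and all large $B$,
\begin{equation}\label{e:sum}
\sum_{X\ni c}C_1^{|X|}\mathfrak w(X)\lesssim_{C_1}B^{-J/2}.
\end{equation}

\begin{lemma}\label{lem:cluster}
Let $\Gamma$ be a real function of the closed integer $3$-forms $k$ with support $X$, with $|\Gamma(k)|\le\prod_{c\in X}|k(c)|^4$. Let $O=\one_{\{X\text{ is a cluster}\}}\Gamma(q|_X)$. Then $\E[O\mid\vartheta]=O^\sharp(\ph)$ for an entire periodic function $O^\sharp$ on $\mathbb C^{A_X}$. This function is real on real arguments and is odd if $\Gamma$ is odd. Moreover,
\[
\E|O|+\|\widehat{O^\sharp}\|\le C^{|X|}\mathfrak w(X)^2 .
\]
\end{lemma}

\begin{proof}
Define
\[
O^\sharp(z)=\sum_{m\in\Z^{A_X}}\sum_k\Gamma(k)\prod_{p\in A_X}\chi(z_p+2\pi m_p)\prod_{c\in\bar X}\chi\big(\mrd z(c)+2\pi(\mrd m(c)-k(c))\big).
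\]
At $z=\ph$ we have $\mrd z=0$. The last product is then the indicator that $\mrd m=k$ on $\bar X$, so $O^\sharp(\ph)=\E[O\mid\vartheta]$. Periodicity follows by shifting $m$, and oddness by changing the signs of $m$ and $k$.

Let $|\Re z_p|\le\pi$ for all $p$, so that $|\Re\mrd z(c)|\le6\pi$. In the following estimates we omit the exponentials in $|\Im z_p|$. Their product is at most $e^{C\sum_p|\Im z_p|}$, since each plaquette lies in $2(d-2)$ cubes.

Drop the constraint $\mrd k=0$, and sum separately over each $k(c)\ne0$, $c\in X$. By \eqref{e:chi}, each such sum, including the weight $|k(c)|^4$, is at most $C\prod_{p\in\partial c}(1+|m_p|)^4$. If $m=0$ on $\partial c$, it is also at most $C|\mrd z(c)|^{2J}$. The factors with $c\in\bar X\setminus X$ are bounded.

Now sum over $m$. Each $m_p$ carries a weight of at most $(1+|m_p|)^{8(d-2)}$, which is summable against $|\chi(z_p+2\pi m_p)|$ because $2J>8(d-2)+1$. For each $c\in X'$ there are two possibilities. If $m=0$ on $\partial c$, we gain $|\mrd z(c)|^{2J}$. If $m_p\ne0$ for some $p\in\partial c$, we gain $|z_p|^{2J}$ from \eqref{e:chi}. The sets $\partial c$, $c\in X'$, are disjoint, so
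\[
|O^\sharp(z)|\le C^{|X|}e^{C\sum_p|\Im z_p|}\prod_{c\in X'}\sum_{p\in\partial c}|z_p|^{2J}.
\]
The series converges locally uniformly, so $O^\sharp$ is entire. Lemma~\ref{lem:contour}, applied for $\Gamma$ and for $|\Gamma|$, gives the claimed bound.
\end{proof}

\begin{proposition}\label{prop:close}
For every $2$-form $G$, we have $\|\langle\tilde F-h'(\ph),G\rangle\|\lesssim\beta^{-3/2}|G|$.
\end{proposition}

\begin{proof}
We bound $\langle F-h'(\ph),G\rangle$ and $\langle F-\tilde F,G\rangle$ separately.

For the first, note that $\E[F_p\mid\vartheta]=\Theta(\ph_p)$, where $\Theta(z)=z+2\pi\sum_mm\,\chi(z+2\pi m)$ is entire, periodic and odd. By \eqref{e:chi}, for $|\Re z|\le\pi$ and real $\ph_p\in[-\pi,\pi]$,
\[
|\Theta(z)-\sin z|\lesssim|z|^3e^{C|\Im z|},\qquad\E[(F_p-\sin\ph_p)^2\mid\vartheta]\lesssim|\ph_p|^6 .
\]
By Lemma~\ref{lem:contour}, both $F_p-\sin\ph_p$ and the transform of $\Theta-\sin$ have norm $O(B^{-3/2})$.

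For the Wilson action, $h'=\sin$. For the Villain action, $h'$ is bounded uniformly in $B$, so Assumption~\ref{ass:h} gives $|\sin x-h'(x)|\lesssim|x|^3$ on $[-\pi,\pi]$. The transform of $\sin-h'$ equals
\[
ie^{-1/(2B)}\sinh(n/B)-in/(2\beta),
\]
whose norm is $O(B^{-3/2})$ by \eqref{e:nmom} and $B=2\beta+O(1)$. In either case, Lemma~\ref{lem:odd} with $O_p=G_p(F_p-h'(\ph_p))$ gives $\|\langle F-h'(\ph),G\rangle\|\lesssim B^{-3/2}|G|$.

For the second term, write $\langle F-\tilde F,G\rangle=\sum_XO_X$ with
\[
O_X=2\pi\one_{\{X\text{ is a cluster}\}}\langle\sS(q|_X),G\rangle .
\]
Let $g_X$ be the $\ell^2$ norm of $G$ on $Q_X$. By \eqref{e:S} and Lemma~\ref{lem:cluster}, applied to $O_X$ and to $O_X^2$, the constants in Lemma~\ref{lem:odd} satisfy $a_X\le C^{|X|}\mathfrak w(X)g_X$. Using $2g_Xg_{X_1}\le g_X^2+g_{X_1}^2$, and then \eqref{e:sum} twice, we obtain
\[
\E\Big(\sum_XO_X\Big)^2\le\sum_XC^{|X|}\mathfrak w(X)g_X^2\sum_{X_1:\,A_{X_1}\cap A_X\ne\emptyset}C^{|X_1|}\mathfrak w(X_1)\lesssim B^{-J}|G|^2 .
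\]
The polynomial factors $|X|$ and $|Q_X|$ have been absorbed into $C^{|X|}$.
\end{proof}

\subsection{The gradient of the corrected curvature}

Let $G$ be an exact $2$-form and set
\[
f=\mrd^*G,\qquad Y(\vartheta)=\E[\langle\tilde F,G\rangle\mid\vartheta].
\]
By \eqref{e:chi} and Cauchy's estimates, $Y$ is a smooth function on the torus of connections.

\begin{proposition}\label{prop:grad}
We have $\E|\nabla Y-f|^2\lesssim\beta^{-2}|f|^2$.
\end{proposition}

\begin{proof}
Write $\tilde F=\mrd\vartheta+2\pi\bar m(m)$, where $\bar m(m)=m-\sum_X\sS(\mrd m|_X)$ is closed. Then
\[
Y=\langle\vartheta,f\rangle+2\pi\sum_m\langle\bar m(m),G\rangle\prod_p\chi(\ph_p+2\pi m_p).
\]
Differentiate in $\vartheta(e)$, and consider the term in which the derivative falls on the factor of a plaquette $p\ni e$. Let $[\ph_p]\in(-\pi,\pi]$ be the principal value. Since $\sum_j\chi'([\ph_p]+2\pi j)=0$, we may subtract from $\bar m(m)$ its value at the configuration in which $F_p$ is reset to $[\ph_p]$.

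For $j\ne0$, \eqref{e:chi} and Cauchy's estimate give $|\chi'([\ph_p]+2\pi j)|\lesssim|[\ph_p]|^{2J-1}|j|^{-2J}$. Also $\chi([\ph_p])\gtrsim1$, so the law of the reset configuration is dominated by a constant times the conditional law of $m$. Therefore
\begin{equation}\label{e:dY}
|\partial_eY-f(e)|\lesssim\sum_{p\ni e}|[\ph_p]|^{2J-1}\sum_{j\ne0}|j|^{-2J}\,\E\big[|\langle\omega_{p,j},G\rangle|\,\big|\,\vartheta\big],
\end{equation}
where $\omega_{p,j}=\bar m(m+j\one_p)-\bar m(m)$.

Consider the clusters of $q$ that contain, or are adjacent to, a cube containing $p$. There are boundedly many of them. Let $s_p-1$ be their total size and $u_p-1$ the $\ell^1$ norm of $q$ on them. By Lemma~\ref{lem:cluster} and \eqref{e:sum}, $\E u_p^4\lesssim1$ and each fixed moment of $s_p$ is bounded.

Adding $j\one_p$ to $m$ leaves all other clusters unchanged. The new clusters lie in the union of these ones and the cubes containing $p$. Hence $\omega_{p,j}$ is a closed form supported within distance $Cs_p$ of $p$, and by \eqref{e:S},
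\[
\|\omega_{p,j}\|_{\ell^1}\lesssim|j|\,u_p\,s_p^{d+1}.
\]
If a box $Q$ of radius $Cs_p+2$ around $p$ fits in the torus, Lemma~\ref{lem:poincare} gives $\langle\omega_{p,j},G\rangle=\langle H\omega_{p,j},f\rangle$, with $H\omega_{p,j}$ supported in $Q$. If it does not, then $L\lesssim s_p$, and $G=\mrd(-\Delta)^{-1}f$ gives $|G|\lesssim s_p|f|$. In both cases,
\[
|\langle\omega_{p,j},G\rangle|\lesssim|j|\,u_p\,s_p^C\,f_*(e),\qquad f_*(e)^2=\sum_{e'}\frac{f(e')^2}{(1+\operatorname{dist}(e,e'))^{d+1}}.
\]
Insert this in \eqref{e:dY}. Jensen's and H\"older's inequalities, together with the moments of $[\ph_p]$ given by Lemma~\ref{lem:contour}, yield $\E|\partial_eY-f(e)|^2\lesssim B^{-(2J-1)}f_*(e)^2$. Sum over $e$ and use $\sum_ef_*(e)^2\lesssim|f|^2$.
\end{proof}

\subsection{Convergence of the curvature}

Let $V$ be a smooth vector field on the torus of connections, and let $g$ be a smooth function on a bounded interval $I$. We shall use the bound
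\begin{equation}\label{e:LZ}
\E\Big(\int_Ig(s)\langle V(\vartheta_s),\circ\,d\vartheta_s\rangle\Big)^2\le\beta^{-1}\,\E|V|^2\int_Ig(s)^2\,ds
\end{equation}
for the Stratonovich integral along the stationary process. It follows from the argument of \cite{LZ88}. The integral equals $\beta^{-1/2}\int_Ig\langle V,dW\rangle$ plus a term of the form $\int_Ig(s)a(\vartheta_s)\,ds$. When the path and $g$ are reversed in time, the Stratonovich integral changes sign and the last term is unchanged. By reversibility, the Stratonovich integral is thus half the difference of a forward and a backward It\^o integral. Each of these has variance equal to the right-hand side of \eqref{e:LZ}.

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
By stationarity we take $s=0$. The joint law of $(\vartheta,W)$ is translation invariant, so the covariance of $\sqrt\beta h'(\ph_0)-\Phi_0$ commutes with translations. It therefore suffices to prove \eqref{e:eq} when $G$ has a single pair of opposite frequencies, and then $-\Delta G=\lambda G$. If $\lambda>0$, such a $G$ is the orthogonal sum of an exact and a co-exact form with the same frequencies. We treat three cases.

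\emph{Exact $G$.} Here $\mrd f=\lambda G$ and $|f|^2=\lambda|G|^2$. Let $V=\nabla Y-f$. The chain rule and the Langevin equation give
\[
dY(\vartheta_s)=-\lambda\langle h'(\ph_s),G\rangle\,ds+\beta^{-1/2}\langle f,dW_s\rangle+\langle V,\circ\,d\vartheta_s\rangle .
\]
Multiply by $e^{\lambda s}$ and integrate over $(-\infty,0]$. Since $\langle\Phi_0,G\rangle=\int_{-\infty}^0e^{\lambda s}\langle f,dW_s\rangle$, we get
\[
Y(\vartheta_0)-\beta^{-1/2}\langle\Phi_0,G\rangle
=\int_{-\infty}^0\lambda e^{\lambda s}\big(Y(\vartheta_s)-\langle h'(\ph_s),G\rangle\big)\,ds+\int_{-\infty}^0e^{\lambda s}\langle V,\circ\,d\vartheta_s\rangle .
\]
Proposition~\ref{prop:close} and Jensen's inequality give $\|Y-\langle h'(\ph),G\rangle\|\lesssim\beta^{-3/2}|G|$, which bounds the first integral. By \eqref{e:LZ} and Proposition~\ref{prop:grad}, the second has norm $O(\beta^{-3/2}\lambda^{-1/2}|f|)=O(\beta^{-3/2}|G|)$. Replacing $Y(\vartheta_0)$ by $\langle h'(\ph_0),G\rangle$ and multiplying by $\sqrt\beta$ proves \eqref{e:eq}.

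\emph{Co-exact $G$.} Both $\tilde F$ and $\Phi_0$ are closed, hence orthogonal to $G$. So \eqref{e:eq} follows directly from Proposition~\ref{prop:close}.

\emph{Constant $G$.} We may assume that $G=L^{-d/2}$ on the plaquettes of one orientation and $G=0$ on the others. Then $|G|=1$ and $\langle\Phi_0,G\rangle=0$. Let $\mathcal L$ be the event that there is a large cluster. Lemma~\ref{lem:cluster}, \eqref{e:sum} and the bound $L^d\lesssim|X|^d$ for large $X$ give $\PP(\mathcal L)\lesssim B^{-J}$.

Outside $\mathcal L$, the form $\bar m$ is closed and integer valued. It thus has the same integer flux through each of the $L^{d-2}$ parallel planes, so that
\[
\langle\tilde F,G\rangle\in2\pi L^{d/2-2}\Z .
\]
Put $\Xi=\langle h'(\ph),G\rangle$. If $|\Xi|<1$, the point of this lattice nearest to $\Xi$ is $0$, because $d\ge4$. Hence
\[
\E\,\Xi^2\le\E\langle\tilde F-h'(\ph),G\rangle^2+\E\,\Xi^6+(\E\,\Xi^4)^{1/2}\,\PP(\mathcal L)^{1/2}.
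\]
The first bound in \eqref{e:subG} shows that $\sqrt\beta\,\Xi$ has bounded moments. So the right-hand side is $O(\beta^{-3})$, which completes the proof of \eqref{e:eq}.

It remains to prove the lower bound for the Wilson action. Given all other edges, $\vartheta(e)$ has a density proportional to $e^{v\cos(x-x_0)}$ with $0\le v\le4(d-1)\beta$. The law of $\ph_p$ therefore has density $O(\sqrt{1+\beta})$, and so $\E\cos\ph_p\le1-c/(1+\beta)$. By \eqref{e:subG}, for every $G$,
\begin{equation}\label{e:deficit}
\beta\,\E\langle h'(\ph),G\rangle^2\le\frac12\Big(1-\frac c{1+\beta}\Big)|G|^2 .
\end{equation}
For exact $G$, we have $\E\langle\Phi_0,G\rangle^2=\int_0^\infty|\mrd^*P_sG|^2ds=\frac12|G|^2$. The triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
Let $\Phi^\e(t,x)=\e^{-d/2}\Phi(\e^{-2}t,\e^{-1}x)$. Theorem~\ref{thm:eq} gives
\[
\|\langle\cF^\e(t)-\Phi^\e(t),G\rangle_\e\|\lesssim\beta_\e^{-1}\|G\|_{L^\infty}.
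\]
The variables $\langle\Phi^\e(t),G\rangle_\e$ and $\langle\cF(t),G\rangle$ are Wiener integrals against $\xi$, with norms $O(\|G\|_{L^\infty})$. When $G$ is a trigonometric polynomial, their explicit integrands converge in $L^2$. Uniform approximation of $G$ gives the first claim.

Now suppose that $\beta_\e$ is bounded along a subsequence, and let $G\ne0$ be exact. By \eqref{e:deficit}, along this subsequence,
\[
\limsup\E\langle\cF^\e(t),G\rangle_\e^2<\tfrac12\|G\|_{L^2}^2=\E\langle\cF(t),G\rangle^2 .
\]
By Fatou's lemma, this rules out convergence in law.
\end{proof}

\begin{thebibliography}{CCHS24}
\small

\bibitem[AD22]{AD22} S.~Armstrong and P.~Dario. Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models. arXiv:2203.14926.

\bibitem[CCHS22]{CCHS22} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen. Langevin dynamic for the 2D Yang--Mills measure. \emph{Publ. Math. IH\'ES} 136 (2022).

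\bibitem[CCHS24]{CCHS24} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen. Stochastic quantisation of Yang--Mills--Higgs in 3D. \emph{Invent. Math.} 237 (2024).

\bibitem[CQS26]{CQS26} I.~Chevyrev, Y.~Qu and H.~Shen. Scaling limit of the 3D abelian Yang--Mills Langevin dynamics. arXiv:2608.27828.

\bibitem[CS23]{CS23} I.~Chevyrev and H.~Shen. Invariant measure and universality of the 2D Yang--Mills Langevin dynamic. arXiv:2302.12160.

\bibitem[Dr87]{Dr87} B.~K.~Driver. Convergence of the $U(1)_4$ lattice gauge theory to its continuum limit. \emph{Comm. Math. Phys.} 110 (1987).

\bibitem[FS81]{FS81} J.~Fr\"ohlich and T.~Spencer. The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. \emph{Comm. Math. Phys.} 81 (1981).

\bibitem[FS82]{FS82} J.~Fr\"ohlich and T.~Spencer. Massless phases and symmetry restoration in abelian gauge theories and spin systems. \emph{Comm. Math. Phys.} 83 (1982).

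\bibitem[GM82]{GM82} M.~G\"opfert and G.~Mack. Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice gauge theory for all values of the coupling constant. \emph{Comm. Math. Phys.} 82 (1982).

\bibitem[GOS01]{GOS01} G.~Giacomin, S.~Olla and H.~Spohn. Equilibrium fluctuations for $\nabla\varphi$ interface model. \emph{Ann. Probab.} 29 (2001).

\bibitem[Gr83]{Gr83} L.~Gross. Convergence of $U(1)_3$ lattice gauge theory to its continuum limit. \emph{Comm. Math. Phys.} 92 (1983).

\bibitem[GS21]{GS21} C.~Garban and A.~Sep\'ulveda. Improved spin-wave estimate for Wilson loops in $U(1)$ lattice gauge theory. arXiv:2107.04021.

\bibitem[Gu80]{Gu80} A.~H.~Guth. Existence proof of a nonconfining phase in four-dimensional $U(1)$ lattice gauge theory. \emph{Phys. Rev. D} 21 (1980).

\bibitem[HM18]{HM18} M.~Hairer and K.~Matetski. Discretisations of rough stochastic PDEs. \emph{Ann. Probab.} 46 (2018).

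\bibitem[La87]{La87} D.~Lamberton. \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$. \emph{J. Funct. Anal.} 72 (1987).

\bibitem[LP04]{LP04} F.~Lust-Piquard. Dimension free estimates for discrete Riesz transforms on products of abelian groups. \emph{Adv. Math.} 185 (2004).

\bibitem[LZ88]{LZ88} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

\bibitem[Me63]{Me63} N.~G.~Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem[NS97]{NS97} A.~Naddaf and T.~Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} 183 (1997).

\bibitem[NW18]{NW18} C.~M.~Newman and W.~Wu. Gaussian fluctuations for the classical XY model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

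\bibitem[Pi86]{Pi86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem[PS04]{PS04} J.~Pr\"uss and G.~Simonett. Maximal regularity for evolution equations in weighted $L_p$-spaces. \emph{Arch. Math.} 82 (2004).

\bibitem[Sh21]{Sh21} H.~Shen. Stochastic quantization of an Abelian gauge theory. \emph{Comm. Math. Phys.} 384 (2021).

\bibitem[vEL23]{vEL23} D.~van Engelenburg and M.~Lis. On the duality between height functions and continuous spin models. arXiv:2303.08596.

\end{thebibliography}
\end{document}
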